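\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

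\title[The Kolmogorov equation for singular Volterra processes]{A short proof of the backward Kolmogorov equation for singular stochastic Volterra processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H20, 60H15, 60G22, 35R15}
\keywords{Stochastic Volterra equations, Kolmogorov equations, singular kernels, Markovian lift}

\begin{document}

\begin{abstract}
We give a short proof of the well-posedness of the backward Kolmogorov equation that Gasteratos and Pannier attached to stochastic Volterra equations with singular kernels. The flow is never differentiated in a singular direction. Instead, we evaluate the value function along a translate of one solution and along the midpoint of two solutions, which gives a closed convolution inequality for its derivatives along the kernel. The argument needs only square integrability and treats additive and multiplicative noise together. For power-law kernels it therefore removes the restriction $H>1/4$. We also show by examples that the regularity class in the original statement has to be amended, and we prove the theorem with these amendments.
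\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the PDE that governs conditional expectations of the Stochastic Volterra Equation (SVE)
\begin{equation}\label{eq:SVE}
X_t=X_0(t)+\int_0^tK(t-r)b(X_r)\,\D r+\int_0^tK(t-r)\sigma(X_r)\,\D W_r .
\end{equation}
The kernel may blow up at the origin, as does $K(t)=t^{H-1/2}$ for $H\in(0,1/2)$. Following \cite{AE19,CT20,GP25}, one obtains a Markov process by passing to forward curves. These live in a weighted Sobolev space $\Hh_1$ and solve
\begin{equation}\label{eq:lift}
\lambda^{s,y}(t)=S(t-s)y+\int_s^tS(t-r)K\big[b_0(\lambda^{s,y}(r))\,\D r+\sigma_0(\lambda^{s,y}(r))\,\D W_r\big],
\end{equation}
where $S(t)y=y(t+\cdot)$, $b_0(y)=b(y(0))$ and $\sigma_0(y)=\sigma(y(0))$. The main theorem of Gasteratos and Pannier \cite[Theorem 5.1]{GP25} identifies
\[
u(t,y):=\EE\big[\varphi(\lambda^{t,y}(T))\big]
\]
as the unique solution of
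\begin{equation}\label{eq:PDE}
\left\{\begin{aligned}
&\partial_tu(t,y)+\Dd u(t,y)(y')+\Ll u(t,y)=0,&&(t,y)\in[0,T)\times\KK_1,\\
&u(T,y)=\varphi(y),&&y\in\Hh_1 .
\end{aligned}\right.
\end{equation}
Here $y'=\partial_xy$, the space $\KK_1$ is dense in $\Hh_1$, the symbol $\Dd$ denotes a derivative along directions that may lie outside $\Hh_1$, and
\[
\Ll f(y):=\Dd f(y)\big(Kb_0(y)\big)+\frac12\sum_{i=1}^m\Dd^2f(y)\big(K\sigma_0(y)e_i,K\sigma_0(y)e_i\big).
\]
Their theorem requires $t\mapsto|S(t)K|_{\Hh_1}$ to be in $L^q(0,T)$ for some $q>4$, or for some $q>2$ if $\sigma$ is constant.

\subsection{Aims and difficulties}
The length of the original proof has two sources, and we aim to remove both.
\begin{enumerate}\setlength\itemsep{4pt}
\item[\textbf{A)}] The lift is not a semimartingale in $\Hh_1$. In \cite{GP25} this is handled by proving that $\KK_1$ is invariant and building an It\^o formula through two successive approximations.\\
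$\Longrightarrow$ Deduce the equation and its uniqueness from one application of the ordinary It\^o formula.
\item[\textbf{B)}] Neither $K$ nor $y'$ need belong to $\Hh_1$. In \cite{GP25} the first and second variations of the flow are constructed along $K$, and several mollified versions of each are shown to converge. The second variation contains a stochastic integral of order $K^2$, which explains the exponent $4$.\\
$\Longrightarrow$ Estimate the singular derivatives of $u$ without constructing those of the flow.
\end{enumerate}

\subsection{Contributions}
\textbf{A) One It\^o formula.} For fixed $t$, the process $r\mapsto S(t-r)\lambda(r)$ is an It\^o process in $\Hh_1$, driven along $S(t-r)K$. As $r\uparrow t$, these are exactly the directions that define $\Dd$. The operator $\Ll$ therefore appears by itself over short time intervals.

\medskip
\textbf{B) A closed inequality for the derivatives.} Let $Y$ start from $y$ at time $t$ and solve \eqref{eq:lift} with an error in the coefficients. By It\^o's formula, $\EE\varphi(Y(T))-u(t,y)$ is bounded by the time integral of this error, weighted by the size $M$ of $\Dd u(K)$ and $\Dd^2u(K,K)$. The error enters to the first power, whereas the It\^o isometry would square it. For a solution translated by $S(\cdot)h$, the error is of order $|h|$. For the midpoint of two solutions, it is of the order of their squared distance. These two choices bound the first and second differences of $u$. Taking $h=K$ then gives $M\le g+g\star M$ with $g$ integrable.

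\begin{theoremA}[See Proposition \ref{prop:key}]
There is $\psi\in L^1(0,T)$, bounded away from the origin, such that for $j=1,2$ and $\tau=T-t$,
\[
|D^ju(t,y)(h,\dots,h)|\lesssim|S(\tau)h|_{\Hh_1}^j+\int_0^\tau\psi(\tau-r)|h(r)|^j\,\D r .
\]
\end{theoremA}

The case $j=2$ extends $D^2u$ to the direction $K$. The case $j=1$ extends $Du$ to the direction $y'$, which need not be square integrable near the origin. This leads to the main result.

\begin{theoremB}[See Theorem \ref{thm:main}]
Let $b,\sigma,\varphi$ be of class $\Cc_b^2$ with H\"older continuous second derivatives, and let $\int_0^T|S(t)K|^2_{\Hh_1}\D t<\infty$. Then $u$ is the unique regular solution of \eqref{eq:PDE}. Moreover $\EE[\varphi(\lambda(T))|\Ff_t]=u(t,\lambda(t))$, and this martingale has integrand $\Dd u(K\sigma_0)$.
\end{theoremB}

This covers both cases of \cite[Theorem 5.1]{GP25}. It also covers multiplicative noise with $H\le1/4$, which is left open there.

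The original statement cannot be proved word for word. It places $u$ in a class $\Cc^{1,2}_{T,\KK}$, three of whose defining conditions fail for $u$ in an explicit example. The class also omits continuity in time, without which uniqueness is false. We prove corrected forms of these three conditions and all the other conditions as they stand. Our uniqueness statement applies to every time-continuous member of the original class. Section \ref{sec:comparison} gives the counterexamples.

\subsection{Related literature}
Derivatives along a singular kernel, defined as limits, go back to the functional It\^o formula of Viens and Zhang \cite{VZ19}. The state space, the equation \eqref{eq:PDE} and the idea of replacing $K$ by $S(\ep)K$ are taken from \cite{GP25}, which contains the only earlier proof we know in this generality. Bondi and Flandoli \cite{BF23} derive a Kolmogorov equation for additive noise by a Taylor expansion. When the Volterra factor is Gaussian, Malliavin integration by parts controls the second derivative along the kernel \cite{BJP23,BMM25}; see \cite{BD18} for a related use of duality for parabolic SPDEs. Pannier \cite{P26} raises the removal of the $L^4$ condition again. Jin and Dai \cite{JD26} obtain weak error rates for all $H\in(0,1/2)$ by a method that avoids the PDE.

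Our tools have classical origins. Lemma \ref{lem:ito} is the mild It\^o formula of Da Prato, Jentzen and R\"ockner \cite{DJR19}, used in \cite{GP25} for the forward equation. Evaluating a value function along misspecified dynamics is familiar from the robustness of the Black--Scholes formula \cite{EJS98}. Comparison with an average of two trajectories is the usual way to prove semiconcavity in stochastic control \cite{FS06,DSW23}. The uniqueness argument is the one for integrated Cauchy problems in semigroup theory \cite[Section II.6]{EN00}. What appears to be new is their combination into a closed inequality for the singular derivatives. No result of \cite{GP25} is used in the proof.

\subsection{Outline}
Section \ref{sec:setting} fixes the setting. Section \ref{sec:lift} constructs the lift and differentiates $u$ along $\Hh_1$. Section \ref{sec:ito} contains the It\^o formulae. The main theorem is stated and proved in Section \ref{sec:main}, and compared with the original in Section \ref{sec:comparison}. Three elementary lemmas are proved in the appendix.

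\section{Setting, function spaces and assumptions}\label{sec:setting}

We fix $T>0$ and an $m$-dimensional Brownian motion $W$ for a filtration $(\Ff_t)$ satisfying the usual conditions. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $\|\xi\|_{p,T}:=\sup_{t\le T}\|\xi(t)\|_p$. We write $f\star g(t)=\int_0^tf(t-r)g(r)\D r$ and $F_t=F(t,\cdot)$. Constants hidden in $\lesssim$ depend only on $p$ and on the data $T,w,K,b,\sigma,\varphi$.

Let $w:(0,\infty)\to(0,\infty)$ be continuous, with $w$ and $1/w$ integrable near $0$, and suppose that
\begin{equation}\label{eq:weight}
\sup\big\{w(x)/w(x+t):x>0,\ 0\le t\le1\big\}<\infty .
\end{equation}
With $\RR^+=[0,\infty)$, let $\Hh=L^2(\RR^+,w\,\D x;\RR^d)$, and let $\Hh_n$ consist of the functions whose weak derivatives of orders $0,\dots,n$ lie in $\Hh$. The norm of $\Hh_1$ is abbreviated to $|\cdot|_1$. Set
\begin{align*}
\KK&:=\{h\in\Hh:S(t)h\in\Hh_1\text{ for all }t>0\},\\
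\KK_1&:=\{y\in\Hh_1:y'\in\KK,\ |S(\cdot)y'|_1\in L^1_{loc}(\RR^+)\}.
\end{align*}

\begin{lemma}[State space]\label{lem:space}
We have $\Hh\subset L^1_{loc}(\RR^+)$. The space $\Hh_1$ is a separable Hilbert space on which $S$ is a strongly continuous semigroup, and $|y(0)|\lesssim|y|_1$. The subspace $\Hh_2\subset\KK_1$ is dense in $\Hh_1$. For $y\in\KK_1$, the map $t\mapsto S(t)y\in\Hh_1$ is $\Cc^1$ on $(0,\infty)$ with derivative $S(t)y'$.
\end{lemma}

In particular $|h(r)|\lesssim|S(r)h|_1$ for $h\in\KK$ and $r>0$. Fr\'echet derivatives on $\Hh_1$ are denoted by $D$. For $h,g\in\KK$, the \emph{singular derivatives} of $f\in\Cc^2(\Hh_1)$ are
\[
\Dd f(y)(h):=\lim_{\delta\downarrow0}Df(y)(S(\delta)h),\qquad
\Dd^2f(y)(h,g):=\lim_{\delta\downarrow0}D^2f(y)(S(\delta)h,S(\delta)g),
\]
when the limits exist. They agree with $Df$ and $D^2f$ along $\Hh_1$. Matrix-valued directions are read column by column, and $K_\delta:=S(\delta)K$. Thus $Df(y)(K_\delta)\in\RR^d$ and $D^2f(y)(K_\delta,K_\delta)\in\RR^{d\times d}$.

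The next two assumptions are in force throughout.

\begin{assumption}\label{ass:coeff}
The maps $b:\RR^d\to\RR^d$, $\sigma:\RR^d\to\RR^{d\times m}$ and $\varphi:\Hh_1\to\RR$ are bounded, with bounded first and second derivatives. Their second derivatives are $\gamma$-H\"older continuous for some $\gamma\in(0,1]$.
\end{assumption}

\begin{assumption}\label{ass:kernel}
The columns of $K:(0,\infty)\to\RR^{d\times d}$ belong to $\KK$, and $\int_0^T|K_t|_1^2\,\D t<\infty$.
\end{assumption}

\begin{remark}
These assumptions follow from those of \cite[Theorem 5.1]{GP25}, which include two further conditions on $K$. For the weight, \cite{GP25} asks that $\sup_xw(x)/w(x+t)$ be finite for each $t$. This quantity is the squared norm of $S(t)$ on $\Hh$. The uniformity in \eqref{eq:weight} is therefore necessary for the strong continuity of $S$, on which that paper relies throughout.
\end{remark}

\begin{example}[Power-law kernel]\label{ex:power}
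Let $K(t)=t^{H-1/2}$ with $H\in(0,1/2)$, and $w(x)=x^\nu e^{-x}$ with $1-2H<\nu<1$. Then $w(x)/w(x+t)\le e^t$, $K\in\KK$, and
\[
\int_0^T|S(t)K'|_\Hh^2\,\D t\lesssim\int_0^\infty x^{2H-2+\nu}e^{-x}\,\D x<\infty .
\]
So Assumption \ref{ass:kernel} holds for every $H\in(0,1/2)$.
\end{example}

We shall use two facts from real analysis. Let $\Aa$ be the set of integrable functions $f:(0,T]\to[0,\infty)$ for which $tf(t)$ is bounded.

\begin{lemma}[Volterra--Gr\"onwall inequality]\label{lem:gronwall}
The set $\Aa$ is stable under sums and convolutions. If $g\in\Aa$, then $R_g:=\sum_{n\ge1}g^{\star n}\in\Aa$. If moreover $x,f\ge0$ are measurable, $x$ is bounded and $x\le f+g\star x$ on $(0,T]$, then $x\le f+R_g\star f$ on $(0,T]$.
\end{lemma}

\begin{lemma}\label{lem:FTC}
Let $f:[s,t]\to\RR$ be continuous, with a finite right derivative $f'_+$ at every point of $[s,t)$. If $f'_+$ is integrable, then $f(t)-f(s)=\int_s^tf'_+$.
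\end{lemma}

\section{Well-posedness and regularity of the lift}\label{sec:lift}

We merge drift and noise by setting $c:=(b_0,\sigma_0):\Hh_1\to\RR^{d\times(1+m)}$ and $B_t:=(t,W_t)$. For a progressively measurable process $\alpha$ with values in $\RR^{d\times(1+m)}$, let
\[
I\alpha(t):=\int_0^tK_{t-r}\alpha_r\,\D B_r .
\]
The equation for $\lambda^y:=\lambda^{0,y}$ is then $\lambda^y=S(\cdot)y+Ic(\lambda^y)$. The function
\[
k(t):=\sup_{t\le r\le T+1}|K_r|_1\lesssim|K_t|_1,\qquad 0<t\le T,
\]
is nonincreasing and square integrable, so $k^2\in\Aa$ and $k\in\Aa$. For $p\ge2$, the Burkholder--Davis--Gundy, Minkowski and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:BDG}
\|I\alpha(t)\|_p^2\lesssim\int_0^t|K_{t-r}|_1^2\|\alpha_r\|_p^2\,\D r\le\big(k^2\star\|\alpha\|_p^2\big)(t).
\end{equation}
Together with Lemma \ref{lem:gronwall}, this shows that whenever $\|\xi\|_{p,T}<\infty$,
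\begin{equation}\label{eq:stab}
\xi=\xi_0+I\alpha\ \text{ and }\ |\alpha|\lesssim|\xi|_1+\rho
\quad\Longrightarrow\quad\|\xi\|_{p,T}\lesssim\|\xi_0\|_{p,T}+\|\rho\|_{p,T}.
\end{equation}

\subsection{Mild solutions and the Markov property}

\begin{lemma}\label{lem:markov}
Let $p\ge2$ and $y\in L^p(\Omega,\Ff_s;\Hh_1)$. Equation \eqref{eq:lift} has a unique adapted solution in $\Cc([s,T];L^p(\Omega;\Hh_1))$, and this solution is a Lipschitz function of $y$. For $f\in\Cc_b(\Hh_1)$, the function $P_tf(z):=\EE f(\lambda^z(t))$ is continuous on $[0,T]\times\Hh_1$, and
\begin{equation}\label{eq:markov}
\EE\big[f(\lambda^{s,y}(t'))\,|\,\Ff_t\big]=P_{t'-t}f(\lambda^{s,y}(t)),\qquad s\le t\le t'\le T.
\end{equation}
\end{lemma}

\begin{proof}
If $\|\alpha\|_{p,T}<\infty$, then $I\alpha$ is $L^p$-continuous, because translations are continuous in $L^2(\RR;\Hh_1)$. We always use progressively measurable versions of such processes. By \eqref{eq:BDG}, the operator norm of $I$ for $\sup_te^{-\mu t}\|\cdot\|_p$ tends to zero as $\mu\to\infty$. The contraction principle gives existence, uniqueness and Lipschitz dependence, and hence the continuity of $P_tf(z)$.

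For deterministic $z$, the Picard iterates show that $\lambda^{t,z}(t')$ is independent of $\Ff_t$ and has the law of $\lambda^z(t'-t)$. So $\EE[f(\lambda^{t,z}(t'))|\Ff_t]=P_{t'-t}f(z)$ for simple $\Ff_t$-measurable $z$, and by approximation for square integrable ones. Take $z=\lambda^{s,y}(t)$, for which uniqueness gives $\lambda^{t,z}(t')=\lambda^{s,y}(t')$.
\end{proof}

In particular, $P$ is a semigroup and $u(t,y)=P_{T-t}\varphi(y)$ is bounded and continuous.

\subsection{Derivatives in regular directions}

\begin{proposition}\label{prop:smooth}
For every $t$ we have $u_t\in\Cc^2(\Hh_1)$, and $Du$, $D^2u$ are bounded on $[0,T]\times\Hh_1$. The functions $Du(t,y)(h)$ and $D^2u(t,y)(h,g)$ are continuous in $(t,y,h,g)\in[0,T]\times\Hh_1^3$.
\end{proposition}

\begin{proof}
Write $\lambda=\lambda^y$. For $h,g\in\Hh_1$, the same contraction argument solves
\[
\zeta_h=S(\cdot)h+I\big(Dc(\lambda)\zeta_h\big),\qquad
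\eta_{h,g}=I\big(Dc(\lambda)\eta_{h,g}+D^2c(\lambda)(\zeta_h,\zeta_g)\big).
\]
By uniqueness, $\zeta$ is linear and $\eta$ is symmetric and bilinear. By \eqref{eq:stab}, $\|\zeta_h\|_{p,T}\lesssim|h|_1$ and $\|\eta_{h,g}\|_{p,T}\lesssim|h|_1|g|_1$ for every $p\ge2$.

Let $|h|_1\le2$ and $\Delta=\lambda^{y+h}-\lambda$, so that $\|\Delta\|_{p,T}\lesssim|h|_1$. Since
\[
|c(\lambda+\Delta)-c(\lambda)-Dc(\lambda)\zeta_h|\lesssim|\Delta-\zeta_h|_1+|\Delta|_1^2,
\]
\eqref{eq:stab} gives $\|\Delta-\zeta_h\|_{p,T}\lesssim|h|_1^2$. Put $\xi=\Delta-\zeta_h-\frac12\eta_{h,h}$. For $f\in\{c,\varphi\}$, Taylor's formula gives
\[
\big|f(\lambda+\Delta)-f(\lambda)-Df(\lambda)(\zeta_h+\tfrac12\eta_{h,h})-\tfrac12D^2f(\lambda)(\zeta_h,\zeta_h)\big|\lesssim|\xi|_1+\rho,
\]
where $\rho=|\Delta|_1^{2+\gamma}+|\Delta-\zeta_h|_1|\Delta+\zeta_h|_1$ satisfies $\|\rho\|_{2,T}\lesssim|h|_1^{2+\gamma}$. For $f=c$, the operator $I$ maps the expression between the bars to $\xi$. Hence $\|\xi\|_{2,T}\lesssim|h|_1^{2+\gamma}$ by \eqref{eq:stab}. For $f=\varphi$, taking expectations at time $T-t$ now gives
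\begin{equation}\label{eq:taylor}
|u(t,y+h)-\Pi_y(h)|\lesssim|h|_1^{2+\gamma},\qquad\Pi_y(h):=u(t,y)+A_y(h)+\tfrac12Q_y(h,h).
\end{equation}
Here $A_y$ is a linear form and $Q_y$ a symmetric bilinear form, both bounded uniformly in $(t,y)$.

We finish as in the converse to Taylor's theorem \cite{AR67}. For $|g|_1\le|h|_1\le1$, \eqref{eq:taylor} implies $|\Pi_{y+h}(g)-\Pi_y(h+g)|\lesssim|h|_1^{2+\gamma}$. Subtracting the value at $g=0$ and separating the odd and even parts in $g$, we obtain, in operator norm,
\[
\|A_{y+h}-A_y-Q_y(h,\cdot)\|\lesssim|h|_1^{1+\gamma},\qquad\|Q_{y+h}-Q_y\|\lesssim|h|_1^\gamma .
\]
Thus $u_t\in\Cc^2(\Hh_1)$, with $Du_t=A$ and $D^2u_t=Q$. By \eqref{eq:taylor}, the first and second difference quotients of $u$ along $h$ converge to $A_y(h)$ and $Q_y(h,h)$, uniformly in $t$, $y$ and bounded $h$. These quotients are jointly continuous, so their limits are too. Polarisation gives the claim for $Q_y(h,g)$.
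\end{proof}

\section{It\^o formulae}\label{sec:ito}

For $f\in\Cc^2(\Hh_1)$, $\delta>0$ and $a=(\beta,\varsigma)\in\RR^d\times\RR^{d\times m}$, define
\begin{align*}
J_\delta f(y)&:=\big(Df(y)(K_\delta),\,D^2f(y)(K_\delta,K_\delta)\big),\\
L^a_\delta f(y)&:=Df(y)(K_\delta)\cdot\beta+\tfrac12\operatorname{Tr}\big[D^2f(y)(K_\delta,K_\delta)\varsigma\varsigma^\top\big].
\end{align*}
The index $\delta=0$ denotes the limit $\delta\downarrow0$. Thus $\Ll f(y)=L_0^{c(y)}f(y)$.

\begin{definition}[Regular functions]\label{def:regular}
A bounded continuous function $F:[0,T]\times\Hh_1\to\RR$ is \emph{regular} if the following hold.
\begin{enumerate}[i)]
\item For $t<T$ we have $F_t\in\Cc^2(\Hh_1)$, and $DF$ is bounded on $[0,T)\times\Hh_1$.
\item For $t<T$ the map $(\delta,y)\mapsto J_\delta F_t(y)$ extends continuously to $[0,1]\times\Hh_1$ and is bounded there by $\varpi(t)$, for some integrable $\varpi:[0,T)\to[0,\infty)$.
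\end{enumerate}
It is \emph{strongly regular} if, in addition, $J_\delta F_t(y)$ is continuous in $(\delta,t,y)\in[0,1]\times[0,T)\times\Hh_1$ and $\varpi$ is locally bounded on $[0,T)$.
\end{definition}

In this section $\alpha=(\beta,\varsigma)$ is any bounded progressively measurable process, $y\in\Hh_1$, and
\begin{equation}\label{eq:Y}
Y(t):=S(t-s)y+\int_s^tK_{t-r}\alpha_r\,\D B_r,\qquad s\le t\le T.
\end{equation}

\begin{lemma}[Mild It\^o formula]\label{lem:ito}
For $f\in\Cc^2(\Hh_1)$ and $s\le t_0\le t_1\le T$, almost surely,
\begin{equation}\label{eq:mildito}
\begin{aligned}
f(Y(t_1))-f\big(S(t_1-t_0)Y(t_0)\big)&=\int_{t_0}^{t_1}L^{\alpha_r}_{t_1-r}f\big(S(t_1-r)Y(r)\big)\D r\\
&\quad+\int_{t_0}^{t_1}Df\big(S(t_1-r)Y(r)\big)(K_{t_1-r}\varsigma_r\,\D W_r).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For $r\in[t_0,t_1]$ we have $S(t_1-r)Y(r)=S(t_1-t_0)Y(t_0)+\int_{t_0}^rK_{t_1-\theta}\alpha_\theta\,\D B_\theta$. The right side is an It\^o process in a separable Hilbert space, with integrable drift and square integrable diffusion coefficient. It\^o's formula holds for every twice continuously Fr\'echet differentiable function of such a process \cite[Theorem 2.4]{BNVW08}, and here it reads \eqref{eq:mildito}.
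\end{proof}

If $Df$ is bounded, taking expectations with $Y=\lambda^y$ gives
\begin{equation}\label{eq:onestep}
\frac{P_\ep f(y)-f(S(\ep)y)}{\ep}=\frac1\ep\,\EE\int_0^\ep L^{c(\lambda^y(r))}_{\ep-r}f\big(S(\ep-r)\lambda^y(r)\big)\D r .
\end{equation}
As $\ep\downarrow0$, both $\lambda^y(r)$ and $S(\ep-r)\lambda^y(r)$ tend to $y$ in $L^2(\Omega;\Hh_1)$, uniformly in $r\le\ep$. Consequently, if $F$ is regular and $f=F_t$ with $t<T$, then \eqref{eq:onestep} is $O(\varpi(t))$ uniformly in $y$ and converges to $\Ll F_t(y)$. If $F$ is strongly regular, the same limit holds with $f=F_{t+\ep}$.

\begin{proposition}[It\^o formula for the value function]\label{prop:ito}
Suppose that $u$ is strongly regular. Then, for $s\le t<T$ and $y\in\Hh_1$,
\begin{equation}\label{eq:char}
u(t,S(t-s)y)-u(s,y)=-\int_s^t\Ll u(r,S(r-s)y)\,\D r ,
\end{equation}
and the process \eqref{eq:Y} satisfies, almost surely,
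\begin{equation}\label{eq:ito}
u(t,Y(t))=u(s,y)+\int_s^t(L_0^{\alpha_r}-\Ll)u_r(Y(r))\,\D r+\int_s^t\Dd u_r(Y(r))(K\varsigma_r\,\D W_r).
\end{equation}
\end{proposition}

\begin{proof}
Since $u_t=P_\ep u_{t+\ep}$, \eqref{eq:onestep} gives $u(t+\ep,S(\ep)z)-u(t,z)=-\ep\Ll u(t,z)+o(\ep)$ for every $z\in\Hh_1$. With $z=S(t-s)y$, this computes the right derivative in $t$ of the left side of \eqref{eq:char}. Lemma \ref{lem:FTC} then gives \eqref{eq:char}.

Take a partition of $[s,t]$ and write $[r^-,r^+)$ for the interval that contains $r$. On each interval $[t_0,t_1)$, add \eqref{eq:mildito} for $f=u_{t_1}$ to \eqref{eq:char} started from $(t_0,Y(t_0))$. The sum over the intervals telescopes:
\begin{align*}
u(t,Y(t))-u(s,y)&=\int_s^t\Big[L^{\alpha_r}_{r^+-r}u_{r^+}\big(S(r^+-r)Y(r)\big)-\Ll u_r\big(S(r-r^-)Y(r^-)\big)\Big]\D r\\
&\quad+\int_s^tDu_{r^+}\big(S(r^+-r)Y(r)\big)(K_{r^+-r}\varsigma_r\,\D W_r).
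\end{align*}
The integrands are uniformly bounded because $t<T$. As the mesh tends to zero, they converge in probability for each $r$ to those of \eqref{eq:ito}, by strong regularity and the $L^2$-continuity of $Y$. They therefore converge in $L^2([s,t]\times\Omega)$, and \eqref{eq:ito} follows.
\end{proof}

\section{The backward equation}\label{sec:main}

As in \cite{GP25}, the time derivative in \eqref{eq:PDE} is understood as a right derivative. Given $\psi\in\Aa$, we define for $j=1,2$, $t<T$ and $h\in\KK$
\[
[h]_{j,t}:=\Big(|S(T-t)h|_1^j+\big(\psi\star|h|^j\big)(T-t)\Big)^{1/j},
\]
where $|h|$ is the function $r\mapsto|h(r)|$.

\begin{theorem}[Backward Kolmogorov equation]\label{thm:main}
Let Assumptions \ref{ass:coeff} and \ref{ass:kernel} hold.
\begin{enumerate}[(1)]
\item \emph{(Existence)} The function $u$ is strongly regular and solves \eqref{eq:PDE}. There are $\psi\in\Aa$, an integrable $\varpi:[0,T)\to[0,\infty)$, and $\kappa:(0,1]^2\to[0,\infty)$ tending to zero at the origin, such that $[\cdot]_{1,t}$ is finite on $\KK$ and the following hold for $t<T$.
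\begin{enumerate}[i)]
\item For $y\in\KK_1$ we have $u(\cdot,y)\in\Cc^1([0,T))$ and $|\partial_tu(t,y)|\lesssim\varpi(t)+[y']_{1,t}$. The map $\partial_tu(t,\cdot)$ is continuous on $\KK_1$ for the norm $|y|_1+[y']_{1,t}$.
\item For $y\in\Hh_1$, $h\in\KK$ and $\delta,\delta'\in(0,1]$,
\begin{gather*}
|\Dd u(t,y)(h)|\lesssim[h]_{1,t},\qquad|D^2u(t,y)(K_\delta,K_\delta)|\lesssim\varpi(t),\\
|D^2u(t,y)(K_\delta-K_{\delta'},K_\delta+K_{\delta'})|\le\kappa(\delta,\delta')\varpi(t).
\end{gather*}
\item Let $h_1\in\KK$, and let $h_2,h_3$ belong to $\KK\cap L^2_{loc}(\RR^+)$, a space that contains $\Hh_1$ and the columns of $K$. Then $Du(t,y)(S(\delta)h_1)$ and $D^2u(t,y)(S(\delta)h_2,S(\delta)h_3)$ extend to continuous functions of $(\delta,t,y)\in[0,1]\times[0,T)\times\Hh_1$.
\end{enumerate}
\item \emph{(Uniqueness)} Every regular solution of \eqref{eq:PDE} equals $u$.
\item \emph{(Conditional expectations)} For $0\le s\le t\le T$ and $y\in\Hh_1$, with $\lambda=\lambda^{s,y}$, almost surely
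\[
\EE[\varphi(\lambda(T))\,|\,\Ff_t]=u(t,\lambda(t))=u(s,y)+\int_s^t\Dd u(r,\lambda(r))\big(K\sigma_0(\lambda(r))\,\D W_r\big).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Conditional expectations of the SVE]
Let $X$ solve \eqref{eq:SVE} with $X_0\in\Hh_1$, and let $\phi\in\Cc^2_b(\RR^d)$ have a H\"older continuous second derivative. Then $\EE[\phi(X_T)|\Ff_t]=u(t,\lambda^{X_0}(t))$, where $u$ is the unique regular solution of \eqref{eq:PDE} with $\varphi(y)=\phi(y(0))$.
\end{corollary}

\begin{proof}
The curve $S(t)X_0+I(b(X),\sigma(X))(t)$ takes the value $X_t$ at the origin. It therefore solves \eqref{eq:lift} and equals $\lambda^{X_0}(t)$. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Bounds on the derivatives of the value function}

The theorem rests on the following estimate.

\begin{proposition}\label{prop:key}
There is $\psi\in\Aa$ such that, for all $t<T$ and $y,h,g\in\Hh_1$,
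\begin{equation}\label{eq:key}
|Du(t,y)(h)|\lesssim[h]_{1,t},\qquad|D^2u(t,y)(h,g)|\lesssim[h]_{2,t}[g]_{2,t}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\tau=T-t$. All constants in this proof are independent of the parameter $\ep\in(0,1]$.

\smallskip\noindent\textbf{Step 1: a regular kernel.}
Let $I_\ep$, $\lambda_\ep$ and $u_\ep$ be defined with the kernel $K_\ep$ in place of $K$. Since $|S(r)K_\ep|_1\le k(r)$, the bound \eqref{eq:BDG} holds for $I_\ep$ with the same $k$. We have
\[
\lambda^y_\ep-\lambda^y=(I_\ep-I)c(\lambda^y_\ep)+I\big(c(\lambda^y_\ep)-c(\lambda^y)\big),
\]
so \eqref{eq:stab} gives $\|\lambda_\ep^y-\lambda^y\|_{2,T}^2\lesssim\int_0^T|K_{r+\ep}-K_r|_1^2\,\D r\to0$. Hence $u_\ep\to u$ pointwise.

Because $K_\ep\in\Hh_1$, Proposition \ref{prop:smooth} shows that $u_\ep$ is strongly regular for the kernel $K_\ep$. It also shows that
\[
M_\ep(\tau):=\sup_y\big(|Du_\ep(T-\tau,y)(K_\ep)|+|D^2u_\ep(T-\tau,y)(K_\ep,K_\ep)|\big)
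\]
is lower semicontinuous and bounded, with a bound that may depend on $\ep$. Let $Y$ be a process \eqref{eq:Y} with kernel $K_\ep$, started at time $t$, such that $|\alpha|\le\sup|c|$. Take expectations in \eqref{eq:ito} and let the final time increase to $T$. This gives
\begin{equation}\label{eq:defect}
\big|\EE\varphi(Y(T))-u_\ep(t,Y(t))\big|\lesssim\int_t^TM_\ep(T-r)\,\EE\big|\alpha_r-c(Y(r))\big|\,\D r .
\end{equation}

\smallskip\noindent\textbf{Step 2: the translate of one solution.}
Take $Y(r)=\lambda_\ep^{t,y}(r)+S(r-t)h$. Then $Y(t)=y+h$, $\alpha=c(\lambda_\ep^{t,y})$ and $|\alpha_r-c(Y(r))|\lesssim|h(r-t)|$. As $\varphi$ is Lipschitz, \eqref{eq:defect} yields
\begin{equation}\label{eq:first}
|u_\ep(t,y+h)-u_\ep(t,y)|\lesssim|S(\tau)h|_1+\big(M_\ep\star|h|\big)(\tau).
\end{equation}

\smallskip\noindent\textbf{Step 3: the midpoint of two solutions.}
Let $\lambda^\pm=\lambda_\ep^{t,y\pm h}$ and $\Delta(r)=\frac12(\lambda^+-\lambda^-)(t+r)$, and write $\Delta(r,0)$ for the value of this curve at the origin. The function $x(r)=\EE|\Delta(r)-S(r)h|_1^2$ is bounded, and $\EE|\Delta(r,0)|^2\lesssim|h(r)|^2+x(r)$. So \eqref{eq:BDG} gives $x\le Ck^2\star(|h|^2+x)$. By Lemma \ref{lem:gronwall}, $x\le R\star|h|^2$ with $R:=R_{Ck^2}\in\Aa$. Therefore
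\begin{equation}\label{eq:Delta}
\EE|\Delta(\cdot,0)|^2\lesssim|h|^2+R\star|h|^2,\qquad
\EE|\Delta(\tau)|_1^2\lesssim|S(\tau)h|_1^2+\big(R\star|h|^2\big)(\tau).
\end{equation}
Now take $Y=\frac12(\lambda^++\lambda^-)$, for which $Y(t)=y$ and $\alpha=\frac12(c(\lambda^+)+c(\lambda^-))$. In a Taylor expansion at the midpoint the first order terms cancel, so
\[
|\alpha_r-c(Y(r))|\lesssim|\Delta(r-t,0)|^2,\qquad
\big|\varphi(\lambda^+(T))+\varphi(\lambda^-(T))-2\varphi(Y(T))\big|\lesssim|\Delta(\tau)|_1^2 .
\]
Combining this with \eqref{eq:defect} and \eqref{eq:Delta}, we get
\begin{equation}\label{eq:second}
|u_\ep(t,y+h)+u_\ep(t,y-h)-2u_\ep(t,y)|\lesssim|S(\tau)h|_1^2+\big((R+M_\ep+M_\ep\star R)\star|h|^2\big)(\tau).
\end{equation}

\smallskip\noindent\textbf{Step 4: closing the inequality.}
The right sides of \eqref{eq:first} and \eqref{eq:second} are homogeneous in $h$, of degrees one and two. Replacing $h$ by $\theta h$ and letting $\theta\downarrow0$, we see that they also bound $|Du_\ep(t,y)(h)|$ and $|D^2u_\ep(t,y)(h,h)|$. Choose $h=K_\ep e$ with $e\in\RR^d$ a unit vector, so that $|h(r)|\lesssim|S(r)h|_1\lesssim k(r)$. The supremum over $e$ and $y$ gives
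\[
M_\ep\le G+G\star M_\ep,\qquad G:=C\big(k+k^2+R\star k^2\big)\in\Aa .
\]
Since $M_\ep$ is bounded, Lemma \ref{lem:gronwall} gives $M_\ep\le G+R_G\star G=R_G$, which does not depend on $\ep$.

Set $\psi:=R+R_G+R_G\star R\in\Aa$. Letting $\ep\downarrow0$ in \eqref{eq:first} and \eqref{eq:second}, and using homogeneity again, we obtain $|Du(t,y)(h)|\lesssim[h]_{1,t}$ and $|D^2u(t,y)(h,h)|\lesssim[h]_{2,t}^2$. By polarisation, $|D^2u(t,y)(h,g)|\lesssim\theta^2[h]_{2,t}^2+\theta^{-2}[g]_{2,t}^2$ for every $\theta>0$. Optimising over $\theta$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\textbf{(1) Existence.} Let $\psi$ be given by Proposition \ref{prop:key}.

\smallskip\noindent\textbf{Step 1: the singular derivatives.}
Fix $\ell\in(0,T/2]$. The function $\psi$ is integrable, and it is bounded on $[\ell,T]$. For $g\in\KK$ and $\ell\le r\le T$ we have $|g(r)|\lesssim|S(r)g|_1\lesssim|S(\ell)g|_1$. Splitting the convolution at $r=\ell$ therefore gives
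\[
[g]_{j,t}\le C_\ell\big(|S(\ell)g|_1+|g|_{L^j(0,\ell)}\big),\qquad t\le T-2\ell .
\]
Let $h\in\KK\cap L^j_{loc}(\RR^+)$. For $j=1$ this space is all of $\KK$. For $j=2$ it contains $\Hh_1$ and the columns of $K$, because $|K(r)|\lesssim k(r)$. The last display shows that $[h]_{j,t}$ is bounded on $[0,T-2\ell]$. Translations are continuous in $\Hh_1$ and in $L^j$, so it also shows that
\begin{equation}\label{eq:conv}
\sup_{t\le T-2\ell}[S(\delta)h-h]_{j,t}\longrightarrow0\qquad\text{as }\delta\downarrow0 .
\end{equation}
By \eqref{eq:key}, the two functions in iii) converge as $\delta\downarrow0$, uniformly on $[0,T-2\ell]\times\Hh_1$. They are continuous for $\delta>0$ by Proposition \ref{prop:smooth}. This proves iii) and the first bound in ii).

For $\delta\in(0,1]$ and $j=1,2$, each column $h$ of $K_\delta$ satisfies
\begin{equation}\label{eq:varpi}
[h]_{j,t}^j\lesssim(k^j+\psi\star k^j)(T-t)\lesssim\varpi_0(t):=(1+k^2+\psi\star k^2)(T-t).
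\end{equation}
Thus $|J_\delta u_t|\lesssim\varpi_0(t)$. Since $\varpi_0(T-\cdot)\in\Aa$, the function $u$ is strongly regular.

Put $\varpi(t):=\varpi_0(t)\big(\int_t^T\varpi_0\big)^{-1/2}$. This function is integrable and $1\le\varpi_0\lesssim\varpi$, so the second bound in ii) holds. For the third, define
\[
\kappa(\delta,\delta'):=\sup_{t<T,\;y\in\Hh_1}\frac{|D^2u(t,y)(K_\delta-K_{\delta'},K_\delta+K_{\delta'})|}{\varpi(t)} .
\]
By \eqref{eq:key} and \eqref{eq:varpi}, the quotient is $\lesssim(\int_t^T\varpi_0)^{1/2}$, which is uniformly small for $t>T-2\ell$ when $\ell$ is small. For $t\le T-2\ell$ it tends to zero uniformly as $\delta,\delta'\downarrow0$, by \eqref{eq:conv}. Hence $\kappa$ tends to zero at the origin.

\smallskip\noindent\textbf{Step 2: the equation.}
Let $y\in\KK_1$ and $t<t+\ep<T$. Proposition \ref{prop:ito} now applies to $u$. By \eqref{eq:char} and the chain rule along $\delta\mapsto S(\delta)y$,
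\[
u(t+\ep,y)-u(t,y)=-\int_0^\ep\Big[\Ll u(t+\delta,S(\delta)y)+Du(t+\ep,S(\delta)y)(S(\delta)y')\Big]\D\delta .
\]
Since $y'\in\KK$, iii) shows that $u(\cdot,y)$ has right derivative $-\Ll u(t,y)-\Dd u(t,y)(y')$. This is \eqref{eq:PDE}. The right derivative is continuous in $t$, so $u(\cdot,y)\in\Cc^1([0,T))$ by Lemma \ref{lem:FTC}. The bound in i) follows from Step 1. The continuity in i) follows from iii) and
\[
|\Dd u_t(z)(z')-\Dd u_t(y)(y')|\lesssim[z'-y']_{1,t}+|\Dd u_t(z)(y')-\Dd u_t(y)(y')| .
\]

\medskip\noindent\textbf{(2) Uniqueness.}
Let $F$ be a regular solution. Its derivatives are jointly measurable, being pointwise limits of difference quotients. The functions
\[
V_t:=\int_t^TF_r\,\D r,\qquad N_t:=\int_t^T\Ll F_r\,\D r
\]
belong to $\Cc_b(\Hh_1)$. For $y\in\Hh_2$, the equation shows that $\partial_tF(\cdot,y)$ is integrable. Lemma \ref{lem:FTC} then gives $\int_t^TDF_r(y)(y')\,\D r=(F_t-\varphi-N_t)(y)$. Apply this at $S(\delta)y\in\Hh_2$ and integrate over $\delta$ to get
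\[
V_t(S(\ep)y)-V_t(y)=\int_0^\ep(F_t-\varphi-N_t)(S(\delta)y)\,\D\delta .
\]
Both sides are continuous in $y$, so this holds on all of $\Hh_1$. On the other hand, we may integrate \eqref{eq:onestep} with $f=F_r$ over $r\in[t,T]$. Dominated convergence gives $\ep^{-1}(P_\ep V_t-V_t\circ S(\ep))\to N_t$, pointwise and boundedly. Adding the two statements,
\[
\ep^{-1}(P_\ep V_t-V_t)\longrightarrow F_t-\varphi\qquad\text{pointwise and boundedly on }\Hh_1 .
\]
Fix $(s,y)$ and consider the continuous function $g(t):=P_{t-s}V_t(y)$ on $[s,T]$. We have
\[
g(t+\ep)-g(t)=P_{t-s}(P_\ep V_t-V_t)(y)-\int_t^{t+\ep}P_{t+\ep-s}F_r(y)\,\D r ,
\]
so $g$ has right derivative $-P_{t-s}\varphi(y)$. Since $g(T)=0$, Lemma \ref{lem:FTC} gives
\[
\int_s^TF(r,y)\,\D r=g(s)=\int_s^TP_{t-s}\varphi(y)\,\D t=\int_s^Tu(r,y)\,\D r .
\]
Differentiating in $s$ yields $F=u$.

\medskip\noindent\textbf{(3) Conditional expectations.}
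The first equality is \eqref{eq:markov}. For $t<T$, the second is \eqref{eq:ito} with $Y=\lambda$ and $\alpha=c(\lambda)$, for which the drift vanishes. As $u$ is bounded, the It\^o isometry shows that the integrand belongs to $L^2([s,T]\times\Omega)$. We may therefore let $t\uparrow T$. \qed

\section{Comparison with the statement of Gasteratos and Pannier}\label{sec:comparison}

The class $\Cc^{1,2}_{T,\KK}$ of \cite[Definition 4.15]{GP25} consists of bounded functions $F$, with $F_t\in\Cc^2(\Hh_1)$ for $t<T$, that satisfy three groups of conditions. These correspond to items i)--iii) of Theorem \ref{thm:main}(1). The third group asks for equicontinuity in $y$ of the families in iii), indexed by small $\delta$. This follows from our iii), since $[0,1]$ is compact. Theorem \ref{thm:main} also gives every condition of the first two groups, except for the following three:
\begin{enumerate}[(a)]
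\item $|DF(t,y)(h)|\lesssim|S(T-t)h|_1$;
\item $|\partial_tF(t,y)|\lesssim\varpi(t)+|S(T-t)y'|_1$;
\item $\partial_tF(t,\cdot)$ is continuous on $\KK_1$ for the norm $|y|_1$.
\end{enumerate}
In (a) and (b) we have replaced $|S(T-t)\cdot|_1$ by $[\cdot]_{1,t}$, and in (c) we have added $[y']_{1,t}$ to the norm. None of the three can be kept as it stands.

\begin{example}[The value function violates (a), (b) and (c)]
Take $d=2$ and $K(t)=t^{H-1/2}\mathrm{Id}$, with $H$ and $w$ as in Example \ref{ex:power}. Let $\sigma=0$, $b(x)=(0,\sin x_1)$ and $\varphi(y)=\sin y_2(0)$. These data satisfy the hypotheses of \cite[Theorem 5.1]{GP25}. With $\tau=T-t$,
\[
u(t,y)=\sin\Big(y_2(\tau)+\int_0^\tau(\tau-r)^{H-1/2}\sin y_1(r)\,\D r\Big).
\]
Fix any $t<T$ and a nonzero $\chi\in\Cc_c^\infty(1,2)$ with $0\le\chi\le1$. For large $n$, let $h_n(x)=(\chi(n(\tau-x)),0)\in\Hh_2$. Then $S(\tau)h_n=S(\tau)h_n'=0$. However, $Du(t,0)(h_n)>0$, which contradicts (a). Moreover
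\[
\partial_tu(t,h_n)\sim\big(\tfrac12-H\big)\,n^{1/2-H}\int_1^2z^{H-3/2}\sin\chi(z)\,\D z\longrightarrow\infty ,
\]
which contradicts (b). Finally, choose $z_0$ with $\chi'(z_0)\ne0$ and let $g_n(x)=(0,n^{-1}\chi(z_0+n(x-\tau)))$. Then $g_n\to0$ in $\Hh_1$, while $\partial_tu(t,g_n)\to-\chi'(z_0)\ne0=\partial_tu(t,0)$. This contradicts (c).
\end{example}

Condition (a) would make $u(t,y)$ independent of the values of $y$ on $[0,T-t)$, although these values enter the coefficients. The convolution term in $[h]_{1,t}$ accounts for them. It is lost in \cite[Lemma 5.6]{GP25}, where Gr\"onwall's inequality is applied to a source term that need not be nondecreasing.

\begin{example}[Continuity in time is needed]
The definition of $\Cc^{1,2}_{T,\KK}$ asks only for a right derivative in time. The function $F(t,y)=\mathbf 1_{\{t<T\}}$ therefore belongs to it and solves \eqref{eq:PDE} with $\varphi=0$, although $u=0$.
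\end{example}

Once continuity in time is imposed, Theorem \ref{thm:main}(2) contains the original uniqueness statement. Indeed, let $F\in\Cc^{1,2}_{T,\KK}$ be continuous in $t$ for each $y$. It satisfies (a) and the two bounds on the second derivative in ii) for $y\in\KK_1$, and hence for $y\in\Hh_1$ by density. By (a), $DF$ is bounded, so $F$ is jointly continuous. The symmetric part of the matrix $D^2F(K_\delta-K_{\delta'},K_\delta+K_{\delta'})$ is $D^2F(K_\delta,K_\delta)-D^2F(K_{\delta'},K_{\delta'})$. The three bounds thus show that $J_\delta F_t$ converges uniformly on $\Hh_1$ as $\delta\downarrow0$, and that it is bounded by a multiple of $k(T-t)+\varpi(t)$. So $F$ is regular. By \eqref{eq:conv} and \eqref{eq:varpi}, the same argument applies to the class with (a)--(c) amended. In that class, \eqref{eq:PDE} therefore has exactly one time-continuous solution, namely $u$.

\appendix
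\section{Elementary lemmas}

\subsection{Proof of Lemma \ref{lem:space}}
By the Cauchy--Schwarz inequality, $\int_0^L|h|\le|h|_\Hh(\int_0^L1/w)^{1/2}$. Convergence in $\Hh$ thus implies convergence in $L^1_{loc}$, and $y\mapsto(y,y')$ identifies $\Hh_1$ with a closed subspace of the separable space $\Hh\times\Hh$. Moreover $|y(0)|\le\int_0^1(|y|+|y'|)\lesssim|y|_1$.

By \eqref{eq:weight}, the operators $S(t)$, $t\le1$, are uniformly bounded on $\Hh$. They are strongly continuous in $t$ on the dense subspace $\Cc_c(0,\infty)$, hence on $\Hh$. They commute with $\partial_x$, so the same holds on $\Hh_1$. This gives $\Hh_2\subset\KK_1$. For $y\in\Hh_1$, the average $\ep^{-1}\int_0^\ep S(r)y\,\D r$ tends to $y$ and has derivative $\ep^{-1}(S(\ep)y-y)\in\Hh_1$, so $\Hh_2$ is dense.

Finally, let $y\in\KK_1$ and $0<s<t$. The map $r\mapsto S(r)y'\in\Hh_1$ is continuous on $[s,t]$, and evaluation at each point shows that $S(t)y-S(s)y=\int_s^tS(r)y'\,\D r$. \qed

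\subsection{Proof of Lemma \ref{lem:gronwall}}
This is the usual construction of the resolvent \cite[Chapter 2]{GLS90}. Write $\hat f(t)=tf(t)$. The identity $\widehat{f\star g}=\hat f\star g+f\star\hat g$ shows that $\Aa$ is stable under convolution. Multiplication by $e^{-\mu t}$ respects convolutions, so we may assume that $\int_0^Tg\le1/2$. Then $\int_0^Tg^{\star n}\le2^{-n}$, and for $n\ge2$,
\[
\widehat{g^{\star n}}=n\,\hat g\star g^{\star(n-1)}\le n2^{1-n}\sup\hat g .
\]
Hence $R_g\in\Aa$. Iterating $x\le f+g\star x$ gives $x\le f+R_g\star f+2^{-n}\sup x$ for every $n$. \qed

\subsection{Proof of Lemma \ref{lem:FTC}}
We follow the proof of \cite[Theorem 7.21]{Rud87}. Given $\ep>0$, the Vitali--Carath\'eodory theorem provides a lower semicontinuous integrable function $g>f'_+$ with $\int_s^tg<\int_s^tf'_++\ep$. The function $\Phi(r)=\int_s^rg-f(r)$ is continuous. For each $r<t$ it satisfies $\Phi(r')>\Phi(r)$ when $r'>r$ is close to $r$. So $\Phi$ attains its maximum at $t$, and $f(t)-f(s)\le\int_s^tf'_++\ep$. Let $\ep\downarrow0$ and apply the same argument to $-f$. \qed

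\end{document}
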